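# Joint scaling limits of gradient flows on metric graphs with reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinze, Pietschmann and Schlichting proved compactness and lower bounds for four separate limits of gradient flows on metric graphs with reservoirs. We prove a single Γ-convergence theorem, including recovery sequences, in which masses, diffusivities, exchange rates and mesh sizes may all degenerate simultaneously. It allows singular mass distributions and a class of nonlinear diffusions. As a consequence, the fast-diffusion and combinatorial limits, which were conjectured to commute, do not commute. We identify the resulting one-parameter family of joint limits. For linear diffusion we also prove error estimates for arbitrary initial data.

## 1. Known results and what is new

Heinze, Pietschmann and Schlichting [HPS] study linear drift-diffusion on a metric graph whose vertices store mass. They write it as an entropy gradient flow, with Wasserstein dissipation on the edges and cosh dissipation at the vertices. Their main convergence results (Theorems 4.6, 5.3, 5.9 and 5.16) treat four limits: discrete to continuous, the Kirchhoff limit to the model of [EFMM], fast edge diffusion, and a subsequent combinatorial limit.

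In each case they prove compactness and a lower bound for the energy-dissipation functional. They give no recovery sequences and no rates. They conjecture that the last two limits commute (Remark 5.18 and §7). They leave open the convergence of their discrete Kirchhoff scheme, and treat ill-prepared data only numerically (§6).

The closest full Γ-convergence result is due to Frenzel and Mielke [FM]. It treats one thin membrane in an interval, for nonlinear diffusion under the concavity assumption used below. Variational limits of finite Markov chains are treated in [MS, PR, PS].

Convergence of the linear *processes or semigroups* is known in great generality [St, Cr, Gr, KT]. Rates are studied in [An] for Markov chain approximations and in [Oi] for general resistance forms. Such results do not by themselves identify the limit of the dissipation functionals.

This paper proves the following.

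1. **Full Γ-convergence for simultaneous limits** (Theorems 1 and 2, Corollary 5). Resistances may tend to zero, to a finite value or to infinity, independently on each part of the graph. The four scalings of [HPS] and the membrane scaling of [FM] are special cases.
2. **The commutation conjecture is false** (Corollary 6). The joint limit depends on the ratio of the two small parameters, and we compute it for every ratio.
3. **Error estimates without well-preparedness** (Theorem 3, Corollary 7). They cover the four limits of [HPS] and the discrete Kirchhoff scheme. They follow from a heat kernel bound that is linear in the data, has an absolute constant, and assumes nothing about the measures.

Theorem 3 is restricted to linear diffusion on networks with finite resistances. It is not meant to replace the theory of general resistance spaces in [Oi].

We use several known ideas: the description of one-dimensional diffusions by scale and speed measure (Feller, Krein), the cell formula for the cosh dissipation [LMPR], smoothing in time by Jensen's inequality as in [FM], and Lipschitz continuity of Green functions in the resistance metric [Ki].

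## 2. Main theorems

### Networks

Let $X$ be a finite connected graph whose edges, called *wires*, are copies of $[0,1]$. Write $dx$ for length and $f'$ for the derivative along wires. On a subgraph, $H^1$ denotes the continuous functions with $f'\in L^2$, with norm $\|f\|_\infty+\|f'\|_2$. This space embeds compactly in the continuous functions.

A *network* $(m,R)$ consists of a probability measure $m$ on $X$ and a resistance $R_a\in[0,\infty]$ for each wire $a$. We regard $R$ as a piecewise constant function. A wire is *shorted* if $R_a=0$ and *cut* if $R_a=\infty$. The network is *finite* if no wire is cut. We use the following notation.

- $U$ is the union of the open cut wires, and $U_\delta=\{x\in U:\operatorname{dist}(x,X\setminus U)\le\delta\}$.
- An *island* is a component of $X\setminus U$ of positive $m$-measure. The union of the islands is $Y$. For a finite network, $Y=X$.
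- $Y_+$ is the union of the wires in $Y$ that are not shorted.
- A *cluster* is a component of the union of the closed shorted wires. A function is *flat* if it is constant on each cluster. A measure is flat if it has a flat density with respect to $m$.
- $\mathcal H$ is the space of flat functions in $H^1(Y)$. We put $Q(f,g)=\int_{Y_+}f'g'/R\,dx$ and $Q(f)=Q(f,f)$.

Finite networks $(m_n,R^n)$ *converge* to $(m,R)$ if
$$R^n_a\to R_a\ \text{in }[0,\infty],\qquad m_n\to m\text{ weakly},\qquad \lim_{\delta\to0}\limsup_n m_n(U_\delta)=0. \tag{1}$$
The last condition is empty when the limit is finite. Objects without an index $n$, and the word "flat", refer to the limit network.

### Energy and dissipation

Fix continuous concave functions $M,N:[0,\infty)\to[0,\infty)$ with $M(1)=N(1)=1$. Define $\Phi$ by $\Phi''=(MN)^{-1/2}$ and $\Phi(1)=\Phi'(1)=0$. The equation of interest is formally
$$m\,\partial_tu=\partial_x\big(R^{-1}M(u)\,\partial_x\Phi'(u)\big).$$
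The *linear case*, which is the setting of [HPS], is $M(u)=N(u)=u$. There $\Phi(u)=u\log u-u+1$.

For a probability measure $\mu$, put $E(\mu)=\int\Phi(d\mu/dm)\,dm$ if $\mu\ll m$, and $E(\mu)=\infty$ otherwise. For $j\in L^2(Y_+)$ put
$$A(u,j)=\int_{Y_+}\Big(\frac{R\,j^2}{2M(u)}+\frac{(u')^2}{2R\,N(u)}\Big)dx,$$
$$F(\mu,j)=\inf\{A(u,j):0\le u\in\mathcal H,\ \mu|_Y=u\,m|_Y\}.$$
Here $0/0=0$, $c/0=\infty$ for $c>0$, and $\inf\emptyset=\infty$. Both $A$ and $F$ are convex. The function $u$ is defined even where there is no mass, and is optimised there.

A *kernel* is a probability density in $C_c^\infty(0,T)$. We write $\mu[\kappa]=\int\kappa(t)\mu_t\,dt$ for a curve $\mu$, and $J[\kappa]=\int\kappa\,dJ$ for a measure $J$ on $(0,T)$.

A *trajectory* is a pair $(\mu,J)$ with the following properties.

- $(\mu_t)_{t\in[0,T]}$ is a weakly continuous curve of flat probability measures with $\sup_tE(\mu_t)<\infty$.
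- The restriction of $\mu_t$ to $X\setminus Y$ does not depend on $t$.
- $J$ is an $L^2(Y_+)$-valued measure of finite variation on $(0,T)$, and
$$-\int_Y\phi\,d\mu[\dot\kappa]=\int_{Y_+}J[\kappa]\,\phi'\,dx\qquad\text{for all }\phi\in\mathcal H\text{ and all kernels }\kappa. \tag{2}$$

A *majorant* of $(\mu,J)$ is a finite measure $\nu\ge0$ on $(0,T)$ such that $F(\mu[\kappa],J[\kappa])\le\nu[\kappa]$ for every kernel. The *dissipation* $D(\mu,J)$ is the least total mass of a majorant, or $\infty$ if there is none. The minimum is attained by vague compactness, and $D$ is convex.

This definition permits fluxes that concentrate in time. For ordinary fluxes we show in §4 that
$$D(\mu,j\,dt)=\int_0^TF(\mu_t,j_t)\,dt. \tag{3}$$
Put $\mathcal L(\mu,J)=E(\mu_T)-E(\mu_0)+D(\mu,J)$. A *solution* is a trajectory with $\mathcal L\le0$.

Under (1), trajectories $(\mu^n,J^n)$ *converge* to $(\mu,J)$ if:

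- $\sup_{n,t}E_n(\mu^n_t)<\infty$;
- $\int\phi\,d\mu^n_t\to\int\phi\,d\mu_t$ uniformly in $t$, for every flat $\phi\in C(X)$;
- $\mu^n[\kappa]\to\mu[\kappa]$ weakly, for every kernel;
- $J^n|_{Y_+}\to J$ weakly-\* against $C_0((0,T);L^2(Y_+))$.

**Theorem 1 (Γ-convergence).** *Assume (1).*

*(i) $E_n$ Γ-converges to $E$ with respect to weak convergence.*

*(ii) Every sequence of trajectories with $\sup_{n,t}E_n(\mu_t^n)<\infty$ and $\sup_nD_n(\mu^n,J^n)<\infty$ has a subsequence converging to a trajectory of $(m,R)$.*

*(iii) If $(\mu^n,J^n)\to(\mu,J)$, then $\liminf D_n(\mu^n,J^n)\ge D(\mu,J)$, and $\liminf E_n(\mu^n_t)\ge E(\mu_t)$ for every $t$.*

*(iv) Every trajectory with $D(\mu,J)<\infty$ is a limit of trajectories such that $D_n(\mu^n,J^n)\to D(\mu,J)$, and $E_n(\mu^n_t)\to E(\mu_t)$ for every $t\in[0,T]$. In particular $\mathcal L_n(\mu^n,J^n)\to\mathcal L(\mu,J)$.*

**Theorem 2 (solutions).** *On every network, $\mathcal L\ge0$. Every flat probability measure $\mu_0$ of finite energy is the initial value of a solution, and the curve $\mu$ is unique.*

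*Under (1), let $\mu^n$ be solutions with $\mu^n_0\to\mu_0$ weakly and $E_n(\mu_0^n)\to E(\mu_0)$. Then $\int\phi\,d\mu^n_t\to\int\phi\,d\mu_t$ uniformly in $t$, for every flat $\phi\in C(X)$.*

### The heat kernel

Consider a finite network in the linear case. With the inner product $Q(f,g)+\int fg\,dm$, the space $\mathcal H$ is a Hilbert space, compactly embedded in $C(X)$. The spectral theorem splits it orthogonally into $\mathcal H_0=\{f:f=0\ m\text{-a.e.}\}$ and the closed span of functions $\psi_k$. These are orthonormal in $L^2(m)$ and satisfy $Q(\psi_k,\phi)=\lambda_k\int\psi_k\phi\,dm$ for all $\phi\in\mathcal H$.

Bessel's inequality gives $\sup_x\sum_k\psi_k(x)^2/(1+\lambda_k)<\infty$. For $t>0$ and *any* probability measure $\mu_0$ on $X$, we can therefore define
$$p_t(x,y)=\sum_ke^{-\lambda_kt}\psi_k(x)\psi_k(y),\qquad u_t(x)=\int p_t(x,y)\,\mu_0(dy). \tag{4}$$

The effective resistance is
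$$d_R(x,y)=\sup\{|f(x)-f(y)|^2:f\in\mathcal H,\ Q(f)\le1\}.$$
It is at most the resistance $\int R\,dx$ of any path from $x$ to $y$. Let $W_R$ be the optimal transport cost for the cost function $d_R$.

**Theorem 3 (stability).** *If $\mu_0$ is flat and has finite energy, then $u_tm$ is the solution from Theorem 2.*

*Let $(m,R)$ and $(\tilde m,\tilde R)$ be finite networks. Suppose that in each of them any two points are joined by a path of resistance at most $\Lambda$. Then, for all probability measures $\mu_0,\tilde\mu_0$ and all $t>0$,*
$$\|u_t-\tilde u_t\|_\infty\le\frac Ct\Big(1+\frac\Lambda t\Big)^{3/2}\Big(W_R(\mu_0,\tilde\mu_0)+W_R(m,\tilde m)+\sum_a|R_a-\tilde R_a|\Big),$$
*where $C$ is an absolute constant. The linear dependence on each of the three terms is optimal.*

## 3. Application to graphs with reservoirs

This section concerns the linear case. Let $\mathsf C$ be the Legendre transform of $\mathsf C^*(\xi)=4(\cosh(\xi/2)-1)$. The following formula is from [LMPR]; we include a short proof.

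**Lemma 4.** *Let $r>0$, $u_\pm\ge0$, $j\in\mathbb R$ and $\sigma=\sqrt{u_-u_+}/r$. Then, minimising over $0\le u\in H^1(0,r)$,*
$$\min_{u(0)=u_-,\ u(r)=u_+}\int_0^r\frac{j^2+(u')^2}{2u}\,ds=\sigma\,\mathsf C(j/\sigma)+\frac2r\big(\sqrt{u_+}-\sqrt{u_-}\big)^2=:\mathsf G_r(u_-,u_+,j).$$
*For $\sigma=0$, the term $\sigma\mathsf C(j/\sigma)$ means $0$ if $j=0$ and $\infty$ otherwise.*

*Proof.* If $j=0$, the minimiser has $\sqrt u$ affine. If $j\ne0$, the integrand is at least $|j||u'|/u$. A finite integral then forces $u>0$ everywhere, which settles the case $\sigma=0$.

For $\sigma>0$, choose $\xi$ with $j=2\sigma\sinh(\xi/2)$. Let $f_\pm$ be affine with $f_\pm(0)=\sqrt{u_-}$ and $f_\pm(r)=\sqrt{u_+}\,e^{\pm\xi/2}$, and put $u=f_+f_-$. Then $f_+'f_--f_+f_-'=j$, so
$$(u')^2-j^2=4uf_+'f_-'=2uu''.$$
This is the Euler–Lagrange equation, so $u$ is a minimiser by convexity. Its value is
$$\int_0^r\big(j\,(\log(f_+/f_-))'+2f_+'f_-'\big)ds=j\xi-\sigma\mathsf C^*(\xi)+\tfrac2r\big(\sqrt{u_+}-\sqrt{u_-}\big)^2.$$
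Finally, $j\xi-\sigma\mathsf C^*(\xi)=\sigma\mathsf C(j/\sigma)$ by the choice of $\xi$. ∎

### The models of [HPS] are networks

In [HPS], an edge $e$ has length $\ell^e$, diffusivity $d^e$ and equilibrium density $\pi^e=e^{-P^e}$, with $P^e$ Lipschitz. A vertex $v$ has equilibrium mass $\omega_v$ and exchange coefficients $k^e_v$. Put
$$c^e_v=k^e_v\sqrt{\omega_v\,\pi^e|_v},\qquad r^e=\int_0^{\ell^e}\frac{dy}{d^e\pi^e(y)}.$$
For a state $\rho^e=u^e\pi^e$, $\gamma_v=u_v\omega_v$, the energy is the relative entropy. The dissipation integrand, as written in [HPS, §5], is
$$\sum_e\int_0^{\ell^e}\Big(\frac{|j^e|^2}{2d^e\rho^e}+2d^e\pi^e\big|\partial_y\sqrt{u^e}\big|^2\Big)dy+\sum_e\sum_{v\in e}\mathsf G_{1/c^e_v}(u_v,u^e|_v,\bar\jmath^e_v). \tag{5}$$

Replace each edge by three wires in series: a *link*, a *body* and another link. The links have resistances $1/c^e_v$ and carry no mass in their interiors. The body has resistance $r^e$ and coordinate $x$ given by $r^e\,dx=dy/(d^e\pi^e)$. Let $m$ consist of the images of the measures $\pi^e$ on the bodies and the atoms $\omega_v$ at the vertices.

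On a body, the change of variables turns $A$ into the first term of (5). On a massless interval, (2) forces the flux to be constant in space, so Lemma 4 gives the second term. Thus $F$ equals (5), and (2) is the continuity equation of [HPS].

The *discretised model* divides $e$ into $n_e\ge2$ cells $I_i$ of length $h=\ell^e/n_e$ and mass $w_i=\pi^e(I_i)$. Its body carries atoms $w_1,\dots,w_{n_e}$, the first and last at its ends. Consecutive atoms are separated by the resistances $r_i=h^2/(d^e\sqrt{w_iw_{i+1}})$. Lemma 4 again shows that $F$ is the discrete cosh dissipation. In $c^e_v$ we replace $\pi^e|_v$ by the density $w_1/h$ or $w_{n_e}/h$ of the adjacent cell.

The limit models of [HPS] are also networks:

| Model | Network |
|---|---|
| Kirchhoff | links shorted, $\omega=0$ |
| Discrete Kirchhoff scheme | the same, with discretised bodies |
| Fast edge diffusion | bodies shorted |
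| Combinatorial | bodies shorted and massless |

Two normalisations differ from the printed formulas in [HPS]. First, their §4 puts the cell mass $w_1$, rather than the density $w_1/h$, into the exchange coefficient. With that choice the link resistances grow like $h^{-1/2}$, and Theorem 1 gives a limit with decoupled reservoirs. The factor $1/h$ is needed for the intended limit. Second, Lemma 4 shows that the mobility inside $\mathsf C$ in the combinatorial limit is proportional to $\sqrt{\gamma_v\gamma_w}$, where their §5.3 has equilibrium masses.

**Corollary 5 (simultaneous limits).** *Take any sequence of continuous or discretised reservoir models on a fixed combinatorial graph. On edges whose body resistance is unbounded, assume that $\max\pi^e/\min\pi^e$ stays bounded. All other parameters are unrestricted. Then a subsequence satisfies (1), so Theorems 1 and 2 apply to it.*

*Conversely, every finite network on $X$ with massless open links is a limit of reservoir models.*

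*Proof.* The first two conditions in (1) hold along a subsequence by compactness. Open links have no mass. On a continuous body with bounded ratio $\max\pi^e/\min\pi^e$, the density of $m_n$ with respect to $dx$ is bounded. On a discretised body with bounded ratio, the atoms have mass at most $C/n_e$ and spacing at least $1/(Cn_e)$, and the end atoms are not in $U$. Hence $m_n(U_\delta)\le C\delta$.

For the converse, approximate the network by one with positive resistances, positive vertex atoms, and smooth positive densities $f$ on the bodies. Such a body of resistance $r$ is realised by $d^e=1$, $\pi^e=\sqrt{f/r}$ and $dy=\sqrt{fr}\,dx$. The link resistances are realised by the choice of $k^e_v$. ∎

### The joint limit

The fast-diffusion and combinatorial scalings of [HPS], applied together, are
$$d^e\mapsto \frac{d^e}{\delta},\qquad \pi^e\mapsto\frac{\varepsilon\pi^e}{Z_\varepsilon},\qquad\omega_v\mapsto\frac{\omega_v}{Z_\varepsilon},\qquad k^e_v\mapsto\frac{k^e_v}{\sqrt\varepsilon}, \tag{6}$$
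where $Z_\varepsilon=\sum_v\omega_v+\varepsilon\sum_e\int\pi^e\,dy$.

**Corollary 6 (the limits do not commute).** *Let $\varepsilon\to0$ and $\delta/\varepsilon\to\theta\in[0,\infty]$. The models (6) converge, in the sense of Theorems 1 and 2, to the system*
$$\dot\gamma_v=\sum_{e=\{v,w\}}\Gamma^e_\theta\Big(\frac{\gamma_w}{\omega_w}-\frac{\gamma_v}{\omega_v}\Big),\qquad \Gamma^e_\theta=\Big(\frac1{c^e_v}+\theta\,r^e+\frac1{c^e_w}\Big)^{-1}.$$
*For $\theta<\infty$, its dissipation integrand is $\sum_e\mathsf G_{1/\Gamma^e_\theta}(\gamma_v/\omega_v,\gamma_w/\omega_w,j^e)$. For $\theta=\infty$, all its trajectories are constant.*

*Proof.* The links have resistance $Z_\varepsilon/c^e_v$, and the bodies have resistance $Z_\varepsilon(\delta/\varepsilon)r^e$. The bodies carry mass $O(\varepsilon)$. So (1) holds with $m=\sum_v(\omega_v/Z_0)\delta_v$.

If $\theta<\infty$, each edge becomes one massless interval of resistance $Z_0/\Gamma^e_\theta$. Apply Lemma 4 with $u_v=Z_0\gamma_v/\omega_v$; the factors $Z_0$ cancel. The function (4) is affine in the resistance coordinate on this interval, which gives the equation.

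If $\theta=\infty$, each vertex lies in its own island, and (2) conserves its mass. ∎

Taking $\delta\to0$ first and then $\varepsilon\to0$ gives $\theta=0$, the combinatorial model of [HPS]. The opposite order gives a frozen system. The diagonal $\delta=\varepsilon$ simulated in [HPS, §6] gives $\theta=1$, with strictly smaller rates than $\theta=0$. The joint limit is the combinatorial model exactly when $\delta=o(\varepsilon)$.

**Corollary 7 (rates).** *Fix $t_0>0$. Start a model and its limit from the same arbitrary probability measure, using cell masses for discretised models. Put $\tau=1/\min_en_e$ for discretised models and $\tau=0$ for continuous ones. The functions (4) then satisfy the following sup-norm error bounds, uniformly in $t\ge t_0$ and in the initial measure.*

| Limit | Error |
|---|---|
| Mesh refinement, including the discrete Kirchhoff scheme | $O(\tau)$ |
| Kirchhoff: $\omega\mapsto\varepsilon\omega$, $k\mapsto k/\varepsilon$, mass normalised | $O(\sqrt\varepsilon+\tau)$ |
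| Fast diffusion: $d\mapsto d/\delta$ | $O(\delta+\tau)$ |
| Joint limit (6) with $\theta<\infty$, where $\delta=0$ is allowed | $O(\varepsilon+\lvert\delta/\varepsilon-\theta\rvert+\tau)$ |

*Theorems 1 and 2 also apply in each case. The exponent $1/2$ in the Kirchhoff limit is optimal.*

*Proof.* Since $P^e$ is Lipschitz, $r_i=(1+O(\tau))\int_{I_i}dy/(d^e\pi^e)$. So discretisation changes each wire resistance by a factor $1+O(\tau)$. It also places the $i$-th atom within $x$-distance $O(\tau)$ of every point of the image of $I_i$. The constants depend only on $\ell^e\operatorname{Lip}(P^e)$, which none of the scalings changes.

The Kirchhoff scaling makes the link resistances of order $\sqrt\varepsilon$, and leaves all other data within $O(\varepsilon)$ of their limits. Fast diffusion multiplies the body resistances by $\delta$. The joint scaling was computed above. Theorem 3 now gives the table, and (1) holds in each case.

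For optimality, take a symmetric path of two edges with $\ell^e=d^e=1$ and limit density $1/2$. By Theorem 3, up to an error $O(\varepsilon)$ we may give $m$ and the body resistances their limit values. The two middle links then have resistance $r\asymp\sqrt\varepsilon$. The first positive eigenvalue solves $\cot\sqrt\lambda=r\sqrt\lambda/2$, so it has nonzero derivative at $r=0$. For two kernels on the same space $L^2(m)$, the min–max principle gives $|e^{-\lambda t}-e^{-\tilde\lambda t}|\le\|p_t-\tilde p_t\|_\infty$. Hence the error at a fixed time, maximised over Dirac initial data, is at least $c\sqrt\varepsilon$. ∎

## 4. Three lemmas

We return to general $M,N$. Throughout, $n$ is large, so every wire shorted for $R^n$ is shorted for $R$.

Concavity gives $\min(1,u)\le M(u),N(u)\le\max(1,u)$. Hence $\Phi$ is continuous on $[0,\infty)$, and $\Phi''(u)\ge1/u$ for $u\ge1$. For a probability measure $\mu=um$ and $K>1$, it follows that
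$$\mu(\{u>K\})\le\frac{1+E(\mu)}{\log K}. \tag{7}$$
By the Dunford–Pettis theorem, sublevel sets of $E$ are weakly compact in $L^1(m)$. On these sets, weak convergence of measures is therefore the same as weak convergence of densities in $L^1(m)$. We also use the elementary inequality
$$\int_{Y_+\cap\{u>0\}}\Phi''(u)\,|u'j|\,dx\le A(u,j). \tag{8}$$

**Lemma 8 (static estimates).** *Assume (1), or let $(m_n,R^n)=(m,R)$ be a constant sequence.*

*(a) If $0\le u\in\mathcal H_n$ and $\int_Yu\,dm_n\le1$, then*
$$\|u\|_{H^1(Y)}+\|j\|_{L^2(Y_+)}\le C(1+A_n(u,j)).$$
*At a point joined to $Y$ by a path of $R^n$-resistance $s<\infty$, we have $1+u\le C(1+s)(1+A_n(u,j))$.*

*(b) Let $\mu_n\to\mu$ weakly, with $\sup E_n(\mu_n)<\infty$. Then $\lim_{\delta\to0}\limsup_n\mu_n(U_\delta)=0$, and $\mu_n|_Y\to\mu|_Y$ weakly. If also $j_n\rightharpoonup j$ in $L^2(Y_+)$, then $F(\mu,j)\le\liminf F_n(\mu_n,j_n)$.*

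*Proof.* By (7), $\mu_n(U_\delta)\le Km_n(U_\delta)+C/\log K$. This gives the first claim of (b). Every function in $C(Y)$ has a continuous extension of the same norm that vanishes outside $Y\cup U_\delta$. Hence $\mu_n|_Y\to\mu|_Y$. In particular $m_n|_Y\to m|_Y$.

For (a), put $w=\sqrt{1+u}$. Then $Q_n(w)\le A_n/2$, so $w$ changes by at most $\sqrt{sA_n/2}$ along a path of resistance $s$. Each island has $m_n$-measure bounded below, so it contains a point where $u\le C$. The resistances within $Y$ are bounded. This proves the pointwise bound.

On $Y$ we therefore have $M(u),N(u)\le C(1+A_n)$. For wires $a\subset Y$ this gives
$$\int_a(u')^2dx\le CR^n_a(1+A_n)^2,\qquad \int_{Y_+}j^2dx\le C(1+A_n)^2, \tag{9}$$
which proves (a).

To finish (b), pass to a subsequence that realises a finite lower limit, and choose almost minimising $u_n$. By (a), a further subsequence converges to some $u\ge0$, uniformly on $Y$ and weakly in $H^1(Y)$. By (9), $u$ is flat. Also $\mu|_Y=u\,m|_Y$.

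For $\xi,\eta\in L^2(Y_+)$,
$$A_n(u_n,j_n)\ge\int_{Y_+}\Big(\xi j_n+\eta u_n'-\frac{M(u_n)\xi^2}{2R^n}-\frac{R^nN(u_n)\eta^2}2\Big)dx.$$
Pass to the limit and take the supremum over $\xi,\eta$. The result is $\liminf A_n(u_n,j_n)\ge A(u,j)\ge F(\mu,j)$. ∎

For a constant sequence, this proof shows that the infimum defining $F$ is attained when it is finite. It also shows that $A$ is lower semicontinuous, and that $F$ is lower semicontinuous on energy sublevel sets.

We can now prove (3). If $F(\mu_t,j_t)$ is integrable, then $F(\mu_t,j_t)\,dt$ is a majorant by Jensen's inequality. Conversely, let $\nu$ be a majorant, and let standard kernels shrink to a point $t$. Lebesgue differentiation and lower semicontinuity give $F(\mu_t,j_t)\le d\nu/dt$ for almost every $t$.

Call a trajectory *regular* if $\mu_t|_Y=u_tm|_Y$ and $J=j\,dt$, with $0<u\in C^1([0,T];\mathcal H)$ and $j\in C([0,T];L^2(Y_+))$. For such a trajectory, (2) reads
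$$\int_Y\phi\,\partial_tu\,dm=\int_{Y_+}j\,\phi'\,dx\qquad(\phi\in\mathcal H). \tag{10}$$

**Lemma 9 (chain rule inequality and smoothing).** *Let $(\mu,J)$ be a trajectory with $D=D(\mu,J)<\infty$.*

*(a) The function $t\mapsto E(\mu_t)$ is continuous on $[0,T]$, and $|E(\mu_T)-E(\mu_0)|\le D$.*

*(b) There are regular trajectories $(\mu^\delta,j^\delta dt)$ converging to $(\mu,J)$, with $\mu^\delta_t\to\mu_t$ weakly and uniformly in $t$, such that*
$$\int_0^TA(u^\delta_t,j^\delta_t)\,dt\le D,\qquad E(\mu^\delta_t)\le\max_{|s-t|\le2\delta}E(\mu_s).$$

*Proof.* Let $\nu$ be a majorant of mass $D$.

*A smoothing construction.* Let $\kappa$ be a smooth, compactly supported probability density on $\mathbb R$, and put $\kappa_t=\kappa(\cdot-t)$. Suppose that $\kappa_t$ is a kernel for all $t$ in a compact interval $I$. The same then holds on a neighbourhood of $I$.

On that neighbourhood choose minimisers $v_t$ for $F(\mu[\kappa_t],J[\kappa_t])$. The set of pairs $(t,v)$ with $v$ a minimiser is Borel. By the Jankov–von Neumann selection theorem, $v_t$ can be chosen Lebesgue measurable in $t$. By Lemma 8(a), it is bounded in $\mathcal H$.

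For a mollifier $\zeta$ with small support, put $\eta=\zeta*\kappa$, $u=\zeta*v$ and $j_t=J[\eta_t]$. On $I$, the pair $(u,j)$ is smooth in time and satisfies (10). By linearity and Jensen's inequality,
$$\mu[\eta_t]|_Y=u_tm|_Y,\qquad A(u_t,j_t)\le\nu[\eta_t]. \tag{11}$$

(a) Choose $\chi_K\in C_c(0,\infty)$ with $0\le\chi_K\uparrow1$. Define $\Phi_K$ by $\Phi_K''=\chi_K\Phi''$ and $\Phi_K(1)=\Phi_K'(1)=0$. The corresponding energies $E_K$ are continuous on $L^1(m)$ and increase to $E$.

Test (10) with $\Phi_K'(u_t)$, and use (8) and (11). Integrate over $I=[s,t]$ and let the support of $\zeta$ shrink. This gives
$$|E_K(\mu[\kappa_t])-E_K(\mu[\kappa_s])|\le\nu([s,t]+\operatorname{supp}\kappa).$$

Fix $0\le s<t<T$ and a small $h>0$. The pairs $(\mu[\kappa_s],\mu[\kappa_t])$ with $\operatorname{supp}\kappa\subset(0,h)$ form a convex subset of $L^1(m)^2$. Its weak closure contains $(\mu_s,\mu_t)$. By Mazur's theorem, so does its strong closure. Hence $|E_K(\mu_t)-E_K(\mu_s)|\le\nu((s,t+h))$. Letting $h\to0$ and $K\to\infty$, we obtain
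$$|E(\mu_t)-E(\mu_s)|\le\nu((s,t]).$$
Densities $\kappa$ supported in $(-h,0)$ likewise give the bound $\nu([s,t))$ for $0<s<t\le T$. These two bounds imply right and left continuity, and then (a) follows.

(b) Use the construction with $\kappa$ and $\eta$ supported in $(-\delta,\delta)$, and $I=[\delta,T-\delta]$. Stretch $I$ affinely onto $[0,T]$. This multiplies the flux by $|I|/T$ and the time measure by $T/|I|$. Now take the convex combination with the stationary trajectory $(m,0)$, which has $u=1$ and zero cost, giving that trajectory the weight $1-|I|/T$.

The result is regular. By convexity and (11), its cost is at most $\int_I\nu[\eta_t]\,dt\le D$. The energy bound is Jensen's inequality. Convergence follows from the uniform continuity of $\mu$ and of the test functions for $J$. ∎

The next estimate is uniform over all finite networks. It provides equicontinuity in time even when fluxes concentrate.

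**Lemma 10 (modulus of continuity).** *On a finite network, suppose $1+D(\mu,J)+\sup_tE(\mu_t)\le B$. Then for $\phi\in\mathcal H$ and $K>1$,*
$$\Big|\int\phi\,d(\mu_t-\mu_s)\Big|\le K\sqrt{2B\,Q(\phi)\,|t-s|}+\frac{3B\|\phi\|_\infty}{\log K}.$$

*Proof.* By Lemma 9(b), it suffices to treat regular trajectories with $\int_0^TA\,dt\le B$ and $1+E(\mu_t)\le B$. Define $\beta$ by $\beta(0)=0$ and
$$\beta'(u)=\min\{1,(2-\log u/\log K)_+\}.$$
Testing (10) with $\phi\beta'(u)$ gives
$$\frac d{dt}\int\phi\,\beta(u)\,dm=\int_{Y_+}j\,\phi'\beta'(u)\,dx+\int_{Y_+}\phi\,\beta''(u)\,u'j\,dx.$$
Where $\beta'(u)\neq0$ we have $M(u)\le K^2$. So the first term is at most $K\sqrt{2A\,Q(\phi)}$ in absolute value.

Since $|\beta''|\le\Phi''/\log K$, inequality (8) bounds the second term by $\|\phi\|_\infty A/\log K$.

Finally, $0\le u-\beta(u)\le u\mathbf 1_{\{u>K\}}$. By (7), replacing $\beta(u)$ by $u$ costs at most $B\|\phi\|_\infty/\log K$ at each of the times $s$ and $t$. Integrate in time and apply Cauchy–Schwarz. ∎

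## 5. Proof of Theorem 1

### (i) Energies

For convex superlinear $\Phi$, the functional $\int\Phi(d\mu/dm)\,dm$ is jointly weakly lower semicontinuous in $(\mu,m)$ [AGS, Lemma 9.4.3]. This is the lower bound.

If $\mu=gm$ with $g$ continuous and positive, then $gm_n/\int g\,dm_n$ is a recovery sequence. Such measures approximate every $\mu$ of finite energy, both in $L^1(m)$ and in energy. To see this, truncate the density to $[1/K,K]$, approximate it $m$-almost everywhere by continuous functions with the same bounds, and normalise. A diagonal argument finishes the proof. The resulting recovery sequences have positive densities.

### (ii) Compactness

*The curve.* If $\phi\in H^1(X)$ is flat, then $\phi\in\mathcal H_n$ and $Q_n(\phi)$ is bounded. By Lemma 10, the functions $t\mapsto\int\phi\,d\mu^n_t$ are equicontinuous. Such $\phi$ are dense among the flat continuous functions. Along a subsequence, $\int\phi\,d\mu_t^n$ therefore converges uniformly in $t$ for every flat $\phi\in C(X)$.

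Fix $t$, and let $\tilde\mu$ be a weak limit point of $(\mu^n_t)$. By (i), it has finite energy. Define $\mu_t$ by averaging the density of $\tilde\mu$ over each cluster of positive mass. Then $\mu_t$ is flat, and Jensen's inequality gives
$$E(\mu_t)\le E(\tilde\mu). \tag{12}$$
Flat continuous functions separate flat measures, so $\mu_t$ does not depend on the choice of $\tilde\mu$. The flat measures in an energy sublevel set form a compact set. Continuity against flat test functions therefore implies that $t\mapsto\mu_t$ is weakly continuous.

If $\phi\in C^1_c(U)$, then $Q_n(\phi)\to0$. Let $n\to\infty$ and then $K\to\infty$ in Lemma 10. This shows that $\mu_t|_U$ is constant in time. Since $\mu_t\ll m$, the rest of $X\setminus Y$ carries no mass.

*The flux.* Let $\nu_n$ be majorants of mass $D_n(\mu^n,J^n)$. By Lemma 8(a), for every kernel,
$$\|J^n[\kappa]\|_{L^2(Y_+)}\le C(1+\nu_n[\kappa]).$$
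Apply this to translates of a mollifier and integrate. The total variation of $J^n|_{Y_+}$ is then at most $C(T+D_n)$. So a subsequence converges weakly-\* to some $J$.

By (i) and Lemma 8(b), any weak limit point $\tilde\mu$ of $(\mu^n[\kappa])$ has finite energy and satisfies $F(\tilde\mu,J[\kappa])<\infty$. It is therefore flat. It agrees with $\mu[\kappa]$ on flat test functions, so $\mu^n[\kappa]\to\mu[\kappa]$.

*The continuity equation.* We must show that no flux escapes through the cut wires. Given $\phi\in\mathcal H$, extend it to $\phi_n\in\mathcal H_n$ as follows. On a cut wire $a$, near an end $v\in Y$, put
$$\phi_n=\phi(v)\Big(1-\frac{\log(1+s)}{\log(1+\sqrt{R^n_a})}\Big)_+,\qquad s=R^n_a\operatorname{dist}(x,v).$$
Put $\phi_n=0$ on the rest of $X\setminus Y$.

Outside $Y$, the function $\phi_n$ is bounded and vanishes off sets $U_{\delta_n}$ with $\delta_n\to0$. Since $\dot\kappa$ is a linear combination of kernels, Lemma 8(b) gives
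$$\int\phi_n\,d\mu^n[\dot\kappa]\to\int_Y\phi\,d\mu[\dot\kappa].$$

Let $u$ be a minimiser for $F_n(\mu^n[\kappa],J^n[\kappa])$. Its cost $A_n$ is at most $\nu_n[\kappa]$, which is bounded in $n$. By Lemma 8(a), $M(u)\le C(1+s)$. By Cauchy–Schwarz, the contribution of this end of $a$ to $\int J^n[\kappa]\phi_n'\,dx$ is at most, in absolute value,
$$\sqrt{2A_n}\,\Big(\int_0^{\sqrt{R_a^n}}M(u)\,|\partial_s\phi_n|^2\,ds\Big)^{1/2}\le\frac C{\sqrt{\log(1+\sqrt{R^n_a})}}\longrightarrow0.$$
Thus (2) passes to the limit, and $(\mu,J)$ is a trajectory.

### (iii) Lower bounds

The energy bound follows from (i) and (12).

For the dissipation, pass to a subsequence that realises a finite lower limit and along which optimal majorants $\nu_n$ converge vaguely to some $\nu$. By Lemma 8(b), for every kernel,
$$F(\mu[\kappa],J[\kappa])\le\liminf_nF_n(\mu^n[\kappa],J^n[\kappa])\le\nu[\kappa].$$
So $\nu$ is a majorant, and its mass is at most $\liminf D_n(\mu^n,J^n)$.

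### (iv) Recovery sequences

By (iii), it suffices to construct convergent trajectories such that $\mu^n_t\to\mu_t$ weakly and uniformly in $t$, and
$$\limsup_nD_n(\mu^n,J^n)\le D(\mu,J),\qquad\limsup_n\sup_t\big(E_n(\mu^n_t)-E(\mu_t)\big)\le0.$$
Bounded dissipation bounds the variation of the flux, and weak-\* convergence is metrisable on bounded sets. So we may use diagonal arguments.

*Step 1: reductions.* By Lemma 9, we may assume that the trajectory is regular, and aim for the upper bound $\int_0^TA(u,j)\,dt$.

Next, truncate and approximate the time-independent density on $U$, and normalise the whole trajectory. The normalising factor tends to $1$, so the cost and the energies converge. We may thus assume that $\mu_t=gm$ on $X\setminus Y$, where $g$ is a positive Lipschitz function on $X$ that is constant on $X\setminus U$.

We also extend $j$ to the shorted wires in $Y$. The operator $\phi\mapsto\phi'|_{Y\setminus Y_+}$ on $H^1(Y)$ has kernel $\mathcal H$. Its range contains all functions with zero mean on each wire. These form a closed subspace of finite codimension, so the range is closed. By (10), the functional
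$$\phi\mapsto\int_Y\phi\,\partial_tu\,dm-\int_{Y_+}j\phi'\,dx$$
vanishes on $\mathcal H$. It is therefore represented by an element of that range, depending continuously on $t$. We obtain $j\in C([0,T];L^2(Y))$ with
$$\int_Y\phi\,\partial_tu\,dm=\int_Yj\phi'\,dx\qquad\text{for all }\phi\in H^1(Y). \tag{13}$$

*Step 2: densities.* Let $\delta_n$ be the maximum of $(R^n_a)^{-1/2}$ over the cut wires. By (1), we can choose $S_n\to\infty$ with
$$S_n\le1/\delta_n,\qquad S_n\,m_n(U_{\delta_n})^2\to0.$$
At each end $v\in Y$ of a cut wire $a$, call the adjacent open segment of length $S_n/R^n_a$ a *collar*. The collars lie in $U_{\delta_n}$. If the limit network is finite, there are no collars and these choices are not needed.

For an island $G$, let $G_n$ be $G$ together with its collars. A bar denotes the constant extension of a function from $G$ along the collars. Let $\chi_n$ equal $1$ on $Y$ and decrease affinely to $0$ across each collar. Define
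$$u^n_t=\chi_n\big(\bar u_t+c^G_n(t)\big)+(1-\chi_n)g\quad\text{on }G_n,\qquad u^n_t=g\quad\text{outside }\textstyle\bigcup_GG_n.$$
Here $c^G_n(0)=0$, and $c^G_n$ is determined by requiring $\int_{G_n}u^n_t\,dm_n$ to be constant in time.

We have $\int_G\partial_tu\,dm=0$ and $m_n|_G\to m|_G$, and the mass of the collars tends to zero. Hence $c^G_n\to0$ in $C^1[0,T]$. So $u^n_t\in\mathcal H_n$, with uniform positive upper and lower bounds.

*Step 3: fluxes.* At a point $x$ of a collar, let the flux $j^n$ directed away from $G$ be the integral of $\partial_tu^n\,dm_n$ over the part of the collar beyond $x$. Then $|j^n|\le Cm_n(U_{\delta_n})$, and
$$\int_{\text{collar}}j^n\phi'\,dx=\int_{\text{collar}}(\phi-\phi(v))\,\partial_tu^n\,dm_n. \tag{14}$$

On $H^1(G)$, consider the functional
$$\phi\mapsto\int_{G_n}\bar\phi\,\partial_tu^n\,dm_n-\int_G\phi\,\partial_tu\,dm.$$
It vanishes on constants. The functions $\phi\,\partial_tu_t$ with $\|\phi\|_{H^1}\le1$ and $t\in[0,T]$ form a relatively compact subset of $C(G)$. So the norm of the functional tends to zero, uniformly in $t$. By the Riesz theorem it equals $\int_Gq^n_t\phi'\,dx$, with $q^n\to0$ in $C([0,T];L^2(G))$.

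Put $j^n=j+q^n$ on each island, and $j^n=0$ outside $\bigcup_GG_n$. By (13) and (14),
$$\int_X\phi\,\partial_tu^n\,dm_n=\int_Xj^n\phi'\,dx\qquad\text{for all }\phi\in H^1(X).$$
The mass $\int u^n_t\,dm_n$ is independent of $t$ and tends to $1$. Dividing $u^n$ and $j^n$ by it gives a trajectory of $(m_n,R^n)$.

*Step 4: the cost.* We estimate $A_n(u^n_t,j^n_t)$, uniformly in $t$.

- The contribution of $Y_+$ converges to $A(u_t,j_t)$.
- On a shorted wire $a\subset Y$, the function $u^n$ is constant, so the contribution is $O(R^n_a)$.
- The massless components of $X\setminus U$ contribute nothing.
- On a cut wire $a$, the gradient term is at most $C(1/R^n_a+1/S_n)$, and the flux term is at most $CS_nm_n(U_{\delta_n})^2$.

By (3), $\limsup D_n\le\int_0^TA(u,j)\,dt$.

The fluxes converge strongly on $Y_+$. The restrictions of $m_n$ to $Y$ and to $X\setminus Y$ converge weakly, and the mass of the collars tends to zero. Hence $\mu^n_t\to\mu_t$ weakly and $E_n(\mu^n_t)\to E(\mu_t)$, both uniformly in $t$. ∎

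## 6. Proof of Theorem 2

Lemma 9(a) gives $\mathcal L\ge0$, on every time interval.

*Uniqueness.* Restricting a majorant shows that $D_{[0,t]}+D_{[t,T]}\le D_{[0,T]}$. So a solution on $[0,T]$ is a solution on each $[0,t]$. Suppose two solutions with the same initial value differ at time $t$. Since $D$ is convex and $E$ is strictly convex, their average has $\mathcal L<0$ on $[0,t]$. This is impossible.

*Convergence.* For solutions, both $E_n(\mu^n_t)$ and $D_n$ are at most $E_n(\mu_0^n)$. By Theorem 1(ii) and (iii), every subsequence has a further subsequence converging to a solution. Its initial value is $\mu_0$, because $\mu_0$ is flat. Uniqueness gives convergence of the whole sequence of curves.

*Existence.* Suppose first that $m=\sum_im_i\delta_{x_i}$ has finite support and that $0<R_a<\infty$ for all $a$. Let $\Psi'=\sqrt{M/N}$. Given values $u_i>0$, let $h$ minimise $Q$ subject to $h(x_i)=\Psi(u_i)$. By the maximum principle, $h$ lies between the extreme prescribed values, and
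$$Q(h,\phi)=\sum_{i,k}c_{ik}\big(\Psi(u_i)-\Psi(u_k)\big)\phi(x_i)$$
with constants $c_{ik}=c_{ki}\ge0$.

The system $m_i\dot u_i=\sum_kc_{ik}(\Psi(u_k)-\Psi(u_i))$ preserves upper and lower bounds. So it has a global solution for positive data. The pair $u=\Psi^{-1}(h)$, $j=-h'/R$ defines a trajectory. Testing with $\Phi'(u)$ gives
$$\frac d{dt}E=-\int_X\frac{(u')^2}{R\,N(u)}\,dx=-A(u,j).$$
By (3), this trajectory is a solution.

For a general network, put $R^n_a=\min(n,\max(1/n,R_a))$. Obtain a finitely supported $m_n$ by moving the mass of $m$ by at most $1/n$, separately within $U$ and within $X\setminus U$. Then (1) holds. Take initial data with positive densities from the proof of Theorem 1(i). The convergence argument above produces a solution. ∎

## 7. Proof of Theorem 3

*Identification.* For $t>0$, the function (4) is smooth in time with values in $\mathcal H$. It satisfies $\int\phi\,\partial_tu\,dm=-Q(u,\phi)$ for all $\phi\in\mathcal H$.

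Suppose that $\mu_0=u_0m$ with $u_0$ flat and bounded. Since $\mathcal H$ is dense among the flat functions in $L^2(m)$, we have $u_t\to u_0$ in $L^2(m)$ as $t\to0$. Testing with the negative part $u^-$ shows that $\int(u^-)^2dm=Q(u^-)=0$. Hence $u\ge0$ on $X$.

Put $j=-u'/R$ on $Y_+$. Test with $\Phi_K'(u)$ from the proof of Lemma 9, and let $K\to\infty$. This gives $E(u_tm)+\int_0^tA(u,j)\,ds=E(\mu_0)$. So $u_tm$ is the solution.

For general flat data of finite energy, truncate and normalise the density. Then use Theorem 2, with a constant sequence of networks, and the continuity of $p_t$.

*Green functions.* Extend $Q$ bilinearly to complex functions. Let $z\ne0$ with $|\arg z|\le2\pi/3$, and put $b=1+\Lambda|z|$. For $\alpha,\beta\ge0$ we have
$$|\alpha+z\beta|\ge\tfrac12(\alpha+|z|\beta). \tag{15}$$
By the Lax–Milgram theorem, there is a unique $g=g_z(x,\cdot)$ in the complexification of $\mathcal H$ with
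$$Q(g,\phi)+z\int g\phi\,dm=\phi(x)\qquad(\phi\in\mathcal H). \tag{16}$$
The spectral decomposition gives
$$g_z(x,y)=g_\infty(x,y)+\sum_k\frac{\psi_k(x)\psi_k(y)}{z+\lambda_k},$$
where $g_\infty$ is the reproducing kernel of $(\mathcal H_0,Q)$. In particular $g_z$ is symmetric.

Let $\mathcal C$ be the boundary of $\{|z|\ge1/t,\ |\arg z|\le2\pi/3\}$, oriented upwards. By (15) we may integrate term by term. The term $g_\infty$ does not depend on $z$ and contributes zero. Thus
$$p_t(x,y)=\frac1{2\pi i}\int_{\mathcal C}e^{zt}g_z(x,y)\,dz. \tag{17}$$

*Uniform bounds.* Put $H=Q(g,\bar g)+|z|\int|g|^2dm$, where the bar now denotes complex conjugation. By (15) and (16), $H\le2\|g\|_\infty$. On the other hand,
$$\|g\|_\infty\le\|g\|_{L^2(m)}+\sqrt{\Lambda Q(g,\bar g)}\le\sqrt{bH/|z|}.$$
Therefore
$$\|g\|_\infty\le2b/|z|,\qquad|z|\,\|g\|_{L^2(m)}\le2\sqrt b. \tag{18}$$
Equation (16) now gives $|Q(g,\phi)|\le3\sqrt b\,\|\phi\|_\infty$.

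Fix $y_1,y_2$, and put $l=|g(y_1)-g(y_2)|$. Choose $\vartheta$ such that $f=\operatorname{Re}(e^{i\vartheta}g)$ satisfies $f(y_1)-f(y_2)=l$. Let $\phi=\min\{(f-f(y_2))_+,l\}$. Then
$$Q(\phi)=Q(f,\phi)\le3\sqrt b\,l,\qquad l^2\le d_R(y_1,y_2)\,Q(\phi).$$
It follows that
$$|g(y_1)-g(y_2)|\le3\sqrt b\,d_R(y_1,y_2),\qquad|g'|\le3\sqrt b\,R\quad\text{a.e.} \tag{19}$$

*Changing the measure.* Suppose that $\tilde R=R$. Put $g=g_z(x,\cdot)$ and $\tilde g=\tilde g_z(y,\cdot)$, and test the equation for each with the other. By (18) and (19), the product $g\tilde g$ is Lipschitz for $d_R$ with constant $12b^{3/2}/|z|$. Hence
$$|g_z(x,y)-\tilde g_z(x,y)|=\Big|z\int g\tilde g\,d(\tilde m-m)\Big|\le12\,b^{3/2}\,W_R(m,\tilde m). \tag{20}$$

*Changing the resistances.* Suppose that $\tilde m=m$ and that all resistances are positive. The same test and (19) give
$$|g_z(x,y)-\tilde g_z(x,y)|=\Big|\int_X(R-\tilde R)\,\frac{g'}R\,\frac{\tilde g'}{\tilde R}\,dx\Big|\le9b\sum_a|R_a-\tilde R_a|. \tag{21}$$

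To allow shorted wires, add $\epsilon>0$ to every resistance. By (18) and (19), along a subsequence $\epsilon\to0$ the Green functions converge, uniformly and weakly in $H^1$, to a flat function. That function satisfies (16), so it is the Green function of the original network. Thus (21) holds for all finite networks.

*Conclusion.* First change $\mu_0$, using (19). Then change $m$, using (20), and finally change $R$, using (21). Insert these bounds into (17). The substitution $z\mapsto z/t$ gives
$$\int_{\mathcal C}|e^{zt}|\,(1+\Lambda|z|)^{3/2}\,|dz|\le\frac Ct\Big(1+\frac\Lambda t\Big)^{3/2},$$
which proves the estimate.

*Optimality.* Take one wire of resistance $r$, and $m=q\delta_0+(1-q)\delta_1$. Then
$$p_t(0,y)=1+\frac{1-q-y}{q}\,\exp\Big(-\frac t{rq(1-q)}\Big),\qquad y\in[0,1].$$
At $y=0$ and $q=1/2$, the derivatives in $y$, $q$ and $r$ are all nonzero. So none of the three terms can be replaced by a higher power of itself. ∎
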